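\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Aut}{\mathop{{\rm Aut}}}
\newcommand{\supp}{\mathop{{\rm supp}}}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Carleman approximation by automorphisms]{A short proof of Carleman approximation by automorphisms of $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carleman approximation theorem of Kutzschebauch and Wold. A single shear moves the end of the totally real manifold into a complex hyperplane, and this reduces the theorem to a compact problem.
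\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the following theorem of Kutzschebauch and Wold \cite[Theorem 1.1]{KW}. We identify $\R^s$ with $\R^s\times\{0\}\subset\C^s\times\C^{n-s}$. The same proof gives their result for more general manifolds, see Theorem \ref{general}.

\begin{theorem}\label{main}
Let $n\geq2$ and $s<n$, and let $\Omega\subset\C^n$ be an open neighborhood of a compact set $K$. Suppose that
$$
\phi_t:\Omega\cup\R^s\rightarrow\C^n,\qquad t\in[0,1],
$$
is a smooth isotopy of embeddings, starting at the identity, and that for every $t$
\begin{itemize}
\item[1)] $\phi_t$ is holomorphic on $\Omega$ and $\phi_t(\R^s)$ is totally real,
\item[2)] the set $\phi_t(K\cup\R^s)$ is polynomially convex, and
\item[3)] $\phi_t$ fixes each point of $\R^s$ outside a compact set $C\subset\R^s$ which does not depend on $t$.
\end{itemize}
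Then for every $k\in\mathbb N$ and every continuous $\epsilon>0$ on $K\cup\R^s$ there is a holomorphic automorphism $\Psi$ of $\C^n$ with $|\Psi-\phi_1|_{k,z}<\epsilon(z)$ for all $z\in K\cup\R^s$.
\end{theorem}

Here $|\cdot|_{k,z}$ measures the derivatives of order at most $k$. At points of $\R^s\setminus K$ they are taken along $\R^s$; see Remark \ref{normal} for normal derivatives. Total reality of $\phi_t(\R^s)$ is a tacit assumption in \cite{KW}. It is used in Lemma 5.2 there, and it is listed among the hypotheses in the survey \cite{FK}. In Section \ref{example} we show that the statement is false without it.

Theorem \ref{main} belongs to the theory initiated by Anders\'en and Lempert \cite{AL}. For compact manifolds, results of this kind are due to Forstneri\v c--Rosay \cite{FR}, Forstneri\v c \cite{F94}, Forstneri\v c--L\o w \cite{FL} and Forstneri\v c--L\o w--\O vrelid \cite{FLO}. More recently, Deng--Wold \cite{DW} and Deng--Huang--Kutzschebauch--Wold \cite{DHKW} proved Carleman approximation by automorphisms which preserve a real form; those results concern isotopies within the real form.

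The proof in \cite{KW} approximates $\phi_1$ on a compact set by a long composition of shears and overshears with nearly parallel directions. Each factor is then cut off and approximated again, in the sense of Carleman, on the projection of a perturbed manifold. This requires a refined Anders\'en--Lempert lemma, stability of polynomial hulls under perturbation, an extension theorem based on normal bundles, and the approximation theorems of Manne--\O vrelid--Wold \cite{MWO}.

We need none of these. Our automorphism is
\begin{equation}\label{shape}
\Psi=S_2^{-1}\circ A\circ S_1 .
\end{equation}
The shears $S_1,S_2$ approximate one smooth shear, which is the identity where the isotopy takes place and moves the end of $\R^s$ into a complex hyperplane $H$. The automorphism $A$ fixes $H$ pointwise, so it has to be controlled on a compact set only. The compact problem is solved by one application of H\"ormander's $L^2$-estimate.

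The reduction \eqref{shape} is the new point; the other ingredients are adapted from earlier work. Carleman approximation of the coefficient of a shear is used in \cite{KW}, and shears were used to move real curves by Buzzard and Forstneri\v c \cite{BF}. Lemma \ref{lie} is a variant of Varolin's results \cite{V} on vector fields vanishing on a subspace. Lemma \ref{tube} follows H\"ormander--Wermer \cite{HW}, with a weight as in Berndtsson \cite{B}. Approximating a velocity field in thin tubes and then integrating it is the method of \cite{FL,FLO}.

\section{Preliminaries}

Smooth means $\mathcal C^\infty$. We write $E(\delta)$ for the open $\delta$-neighborhood of a set $E$. Throughout, $k\geq1$ is fixed and
$$
l:=n+k+2 .
$$

\begin{definition}
For a smooth map $f$ on $\C^n$, let $|f|_{k,z}$ be the sum of the norms of its real partial derivatives of order $\leq k$ at $z$. The \emph{Carleman topology} on a closed set $Z$ has the basic neighborhoods
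$$
\{g:\ |g-f|_{k,z}<\epsilon(z)\mbox{ for all }z\in Z\},
$$
where $\epsilon$ is a positive continuous function.
\end{definition}

By the chain rule, $f\mapsto G\circ f$ is continuous in this topology for every smooth $G$. If a smooth map $F$ sends $Z$ properly into a closed set $\Gamma$, then $f\mapsto f\circ F$ is continuous from the Carleman topology on $\Gamma$ to that on $Z$.

\begin{definition}
A smooth map $f$ is \emph{flat} along $E$ if all derivatives of $\dbar f$ of order $<l$ vanish on $E$. Equivalently, the Taylor polynomial of $f$ of degree $l$ at each point of $E$ is holomorphic.
\end{definition}

\begin{definition}
A closed set $Z$ is \emph{polynomially convex} if it contains the polynomial hull $\widehat Y$ of each of its compact subsets $Y$. Its intersection with a closed ball is then polynomially convex as well.
\end{definition}

Besides the theorems of Oka--Weil and Mergelyan, we use three standard facts. A vector field is called complete if its flow exists for all complex times.
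\begin{itemize}
\item[(F1)] \cite[Theorem 4.4.2]{H} For every bounded pseudoconvex open set $\Pi\subset\C^n$ there is a constant $c$ with the following property. If $\varphi$ is plurisubharmonic on $\Pi$ and $g$ is a $\dbar$-closed $(0,1)$-form in $L^2(\Pi,e^{-\varphi})$, then $\dbar u=g$ has a solution with $\int_\Pi|u|^2e^{-\varphi}\leq c\int_\Pi|g|^2e^{-\varphi}$.
\item[(F2)] \cite[Section 4.8]{F17} Let $Y$ lie in the Lie algebra generated by a family of complete holomorphic vector fields. Then the time-$\tau$ map of $Y$, $\tau>0$, is a locally uniform limit, on its domain of definition, of compositions of flow maps of fields from the family.
\item[(F3)] \cite[Theorem 1.2.16]{S} Suppose that a real valued function on a compact set $Z$ is a uniform limit of polynomials, and that its level sets are polynomially convex. Then $Z$ is polynomially convex.
\end{itemize}

\section{The Anders\'en--Lempert lemma along a hyperplane}\label{secAL}

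Let $\lambda\in\C$, $w=z_n-\lambda$ and $H=\{w=0\}$. Denote by $\Aut_H\C^n$ the group of holomorphic automorphisms which have the same $k$-jet as the identity at every point of $H$.

\begin{lemma}\label{lie}
Let $Y$ be a polynomial vector field on $\C^n$, $n\geq2$, which is divisible by $w^{2k+3}$. Then for every $\tau>0$ the time-$\tau$ map of $Y$ is, on its domain of definition, a locally uniform limit of elements of $\Aut_H\C^n$.
\end{lemma}

\begin{proof}
Put $m=k+1$, and let $\mathfrak g$ be the Lie algebra generated by the complete polynomial fields divisible by $w^m$. The flows of these generators lie in $\Aut_H\C^n$, so by (F2) it is enough to show that $Y\in\mathfrak g$.

Let $\zeta$ be one of $z_1,\dots,z_{n-1}$, and let $g$ be a polynomial in the variables other than $\zeta$ and $w$. For $a\geq0$ and $b\geq m$ the fields
$$
g\,w^b\partial_\zeta\qquad\mbox{and}\qquad V_{a,b}=g\,\zeta^aw^b\,(b\,\zeta\partial_\zeta-a\,w\partial_w)
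$$
are complete, since each is a complete field multiplied by one of its first integrals. For $b\geq2m$ we compute
$$
[w^m\partial_\zeta,V_{a+1,b-m}]=g\,\zeta^aw^b\,\big(((a+2)b-m)\,\zeta\partial_\zeta-(a+1)^2\,w\partial_w\big).
$$
The coefficient pairs of $V_{a,b}$ and of this bracket have determinant $-(b+am)\neq0$. Hence $\mathfrak g$ contains $g\,\zeta^{a+1}w^b\partial_\zeta$ and $g\,\zeta^aw^{b+1}\partial_w$ for all $a\geq0$ and $b\geq2m$. Together with the fields $g\,w^b\partial_\zeta$, and with $\zeta$ and $g$ varying, these span a space containing every polynomial field divisible by $w^{2m+1}=w^{2k+3}$.
\end{proof}

\section{Extension and approximation on totally real manifolds}\label{secfun}

In this section $\Phi_t$, $t\in[0,1]$, is a smooth family of diffeomorphisms of $\C^n$. For $E\subset\C^n$ we put $E_t=\Phi_t(E)$, and we call $\{(t,z):z\in E_t\}$ the \emph{trace} of $E$. Let $M$ be an embedded submanifold, not necessarily closed, such that every $M_t$ is totally real, and put $d_t=\mathrm{dist}(\cdot,M_t)$.

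Near the trace of $M$ the function $d_t(z)^2$ is smooth in $(t,z)$ and strictly plurisubharmonic in $z$. Indeed, at a point of $M_t$ its Levi form on a vector $v$ is a positive multiple of $|v^\perp|^2+|(iv)^\perp|^2$, where $\perp$ denotes the normal component.

The first lemma is a parametric form of \cite[Lemma 4.3]{HW}. The formula in its proof is the usual one for approximate solutions of involutive systems, cf.\ \cite{T}.

\begin{lemma}\label{flat}
Let $f(t,z)=f_t(z)$ be smooth on $[0,1]\times\C^n$, and assume that the trace of $M$ meets $\supp\dbar f$ in a closed set. Then there is a smooth $\tilde f$, equal to $f$ on the trace of $M$ and outside $\supp\dbar f$, such that $\tilde f_t$ is flat along $M_t$ for all $t$.
\end{lemma}

\begin{proof}
The functions $\omega_j=\partial(d_t^2)/\partial z_j$ vanish on $M_t$, and the forms $\dbar\omega_1,\dots,\dbar\omega_n$ are independent on a neighborhood $W$ of the trace. Let $D_1,\dots,D_n$ be the $(0,1)$-vector fields on $W$ with $D_i\omega_j=\delta_{ij}$. They commute, because $[D_i,D_j]$ is of type $(0,1)$ and annihilates $\omega_1,\dots,\omega_n$. Take a cutoff function $\chi$ supported in $W$ and equal to $1$ near the closed set in the statement, and define
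$$
\tilde f=f+\chi\sum_{1\leq|\alpha|\leq l}\frac{(-\omega)^\alpha}{\alpha!}D^\alpha f .
$$
The sum vanishes on the trace of $M$ and outside $\supp\dbar f$. On the interior of $\{\chi=1\}$ the derivatives telescope:
$$
D_j\tilde f=\sum_{|\alpha|=l}\frac{(-\omega)^\alpha}{\alpha!}D_jD^\alpha f .
$$
Near the remaining points of the trace, $\dbar\tilde f=0$. So $\tilde f_t$ is flat along $M_t$.
\end{proof}

\begin{lemma}\label{tube}
Let $K\subset\C^n$ and $M'\subset M$ be compact, put $L=K\cup M'$, and assume that every $L_t$ is polynomially convex. Let $f$ be smooth on $[0,1]\times\C^n$, with $\dbar f=0$ near the trace of $K$ and with $f_t$ flat along $M_t$ for all $t$. Then there are $c,\delta_0>0$ such that for every $t\in[0,1]$ and $0<\delta<\delta_0$ some polynomial $P$ satisfies
$$
|P-f_t|_{k,z}\leq c\,\delta^2\qquad\mbox{for all }z\in L_t(2\delta).
$$
\end{lemma}

\begin{proof}
By compactness it suffices to treat $t$ in a small neighborhood $I$ of a given $t_0$. The letter $c$ denotes constants independent of $t\in I$ and of $\delta$.

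We first construct a weight. Choose open sets $U'\subset\subset U$ around $K_{t_0}$ and $V$ around $M'_{t_0}$ so small that, for $t\in I$, the function $f_t$ is holomorphic on $U$, while on $V$ the function $d_t^2$ is uniformly strictly plurisubharmonic and $|\dbar f_t|\leq c\,d_t^{\,l}$. Let $\theta:\C^n\to[0,1]$ be smooth, compactly supported in $U$, and equal to $1$ on $U'$. Fix $\eta>0$ so small that $d_t^2-\eta^2\theta$ is plurisubharmonic on $V$. Put $V'_t=\{z\in V:d_t(z)<\eta\}$ and
$$
\rho_t=0\ \mbox{ on }U',\qquad \rho_t=\max\{d_t^2-\eta^2\theta,0\}\ \mbox{ on }V'_t .
$$
The two definitions agree on the overlap, so $\rho_t$ is plurisubharmonic on $U'\cup V_t'$. We have $\rho_t\leq d_t^2$, with equality outside $U$.

As $L_{t_0}$ is polynomially convex, there is an open polynomial polyhedron $\Pi$ with $L_{t_0}\subset\Pi\subset\subset U'\cup V'_{t_0}$. After shrinking $I$, and for small $\delta_0$, we have
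$$
L_t(4\delta)\subset\subset\Pi\subset U'\cup V_t',\qquad K_t(4\delta)\subset U' .
$$
In particular $\rho_t\leq16\delta^2$ on $L_t(4\delta)$. By (F1) there is a solution of $\dbar u=\dbar f_t$ on $\Pi$ with
$$
e^{-16}\int_{L_t(4\delta)}|u|^2\leq\int_\Pi|u|^2e^{-\rho_t/\delta^2}\leq c\int_{\Pi\setminus U}d_t^{\,2l}e^{-d_t^2/\delta^2}\leq c\,\delta^{2l}.
$$
The last step holds because $x^le^{-x}$ is bounded for $x\geq0$. The function $f_t-u$ is holomorphic on $\Pi$, so by Oka--Weil there is a polynomial $P$ with $\|P-f_t\|_{L^2(L_t(4\delta))}\leq c\,\delta^l$.

Let $p\in L_t$, and let $T$ be the Taylor polynomial of $f_t$ of degree $l$ at $p$; it is holomorphic. On the ball $B(p,4\delta)$ we have $|f_t-T|\leq c\,\delta^{l+1}$ and $|f_t-T|_{k,z}\leq c\,\delta^{l+1-k}$. Thus the holomorphic function $P-T$ has $L^2$-norm at most $c\,\delta^l$ on this ball. The mean value inequality and the Cauchy estimates give $|P-T|_{k,z}\leq c\,\delta^{l-n-k}=c\,\delta^2$ on $B(p,2\delta)$, and the lemma follows.
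\end{proof}

Both lemmas hold, with the same $l$, in dimensions less than $n$. Applied to constant families they give the Carleman approximation of functions that we need. This is known (cf.\ \cite{MWO,C}), and the induction below is the standard one.

\begin{corollary}\label{carleman}
Let $N\subset\C^{n-1}$ be closed, and let $Q_1\subset Q_2\subset\cdots$ be compact sets whose interiors cover $\C^{n-1}$, with each $Q_j\cup N$ polynomially convex. Assume that $N\setminus Y$ is a totally real submanifold for some compact set $Y$ in the interior of $Q_1$. Then every smooth function $\beta$ which is holomorphic near $Q_1$ and flat along $N$ is a limit of entire functions in the Carleman topology on $Q_1\cup N$.
\end{corollary}

\begin{proof}
Let $\epsilon:\C^{n-1}\to(0,1]$ be continuous, and put $f_1=\beta$. Suppose that $f_j$ is holomorphic near $Q_j$ and flat along $N$. By Lemma \ref{flat} there is a compactly supported function $\chi$ which equals $1$ near $Q_{j+1}$ and is flat along $N$. Let $L$ be the intersection of $Q_j\cup N$ with a closed ball containing $\supp\chi$. By Lemma \ref{tube} there is a polynomial $P$ so close to $f_j$ on $L$ that
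$$
f_{j+1}=f_j+\chi\cdot(P-f_j)
$$
satisfies $|f_{j+1}-f_j|_{k,z}<2^{-j}\epsilon(z)$ on $Q_j\cup N$. This function is holomorphic near $Q_{j+1}$ and flat along $N$. The $f_j$ converge locally uniformly to an entire function $h$, and $|h-\beta|_{k,z}<\epsilon(z)$ on $Q_1\cup N$.
\end{proof}

\section{A compact version with a fixed hyperplane}

\begin{proposition}\label{compact}
Let $H$ be as in Section \ref{secAL}. Let $X_t$ be a smooth time dependent vector field with compact support in $[0,1]\times(\C^n\setminus H)$, and let $\Phi_t$ be its flow. Suppose that $K$, $M$, $L=K\cup M'$ and the components of $X$ satisfy the hypotheses of Lemma \ref{tube}. Then for every $\epsilon>0$ there is an $A\in\Aut_H\C^n$ with $|A-\Phi_1|_{k,z}<\epsilon$ for all $z\in L$.
\end{proposition}

\begin{proof}
Given a small $\delta>0$, choose $0=t_0<\dots<t_J=1$ so fine that
$$
L_t(\delta)\subset L_{t_j}(2\delta)\quad\mbox{and}\quad\sup_z|X_t-X_{t_j}|_{k,z}\leq\delta^2\qquad\mbox{for }t_j\leq t\leq t_{j+1}.
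$$
Since $X$ vanishes near $H$, Lemma \ref{tube} applies to the components of $X_t/w^{2k+3}$. Multiply the polynomials obtained at time $t_j$ by $w^{2k+3}$, and let $Y_t$ be the resulting vector field for $t_j\leq t<t_{j+1}$. Then, with $c$ independent of $\delta$,
\begin{equation}\label{close}
|Y_t-X_t|_{k,z}\leq c\,\delta^2\qquad\mbox{for }z\in L_t(\delta).
\end{equation}

Let $\Theta_t$ be the flow of $Y_t$, let $z\in L$, and put $r(t)=|\Theta_t(z)-\Phi_t(z)|$. As long as $r<\delta$, the estimate \eqref{close} and the Lipschitz bound for $X$ give
$$
r(t)\leq c\int_0^t\big(\delta^2+r(\tau)\big)\,d\tau,
$$
so $r(t)=O(\delta^2)$ by Gronwall's inequality. For small $\delta$ this is less than $\delta/2$. Hence $\Theta_t(z)$ exists, and the estimate holds, up to $t=1$.

It follows from \eqref{close} that the derivatives of order $\leq k$ of $Y_t$ at $\Theta_t(z)$ and of $X_t$ at $\Phi_t(z)$ differ by $O(\delta^2)$. These are the coefficients of the variational equations for the derivatives of the two flows at $z$. Gronwall's inequality, applied to one order at a time, gives $|\Theta_1-\Phi_1|_{k,z}=O(\delta^2)$ uniformly on $L$.

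Fix $\delta$ so that this is less than $\epsilon/2$. Near $L$, the map $\Theta_1$ is a composition of $J$ flow maps as in Lemma \ref{lie}. It is therefore a uniform limit of elements of $\Aut_H\C^n$ on a neighborhood of $L$, and the Cauchy estimates finish the proof.
\end{proof}

\section{The Carleman version}

\subsection{The projection property}
Write $z=(z',z_n)$ and $\pi(z)=z'$. We consider smooth submanifolds $M\subset\C^n$, $n\geq2$, such that
\begin{itemize}
\item[$P_1$:] $\pi|_M$ is proper, and for some compact $C'\subset M$ it embeds $M\setminus C'$ onto a totally real manifold;
\item[$P_2$:] every compact subset of $\C^{n-1}$ lies in a compact set $Q$ for which $Q\cup\pi(M)$ is polynomially convex.
\end{itemize}

\begin{theorem}\label{general}
Theorem \ref{main} holds with $\R^s$ replaced by any manifold $M$ satisfying $P_1$ and $P_2$.
\end{theorem}

For $M=\R^s$ with $s<n$, property $P_1$ is obvious. Property $P_2$ holds with $Q=\{|z'|\leq r\}$; we recall the reason. Let $Z=Q\cup\{x\in\R^s:|x|\leq R\}$ with $R>r$. The polynomial $q=\sum_{j<n}z_j^2$ maps $Z$ into $\{|\zeta|\leq r^2\}\cup[r^2,R^2]$, where $\max\{|\zeta|,r^2\}$ is a uniform limit of polynomials by Mergelyan's theorem. The level sets of $\max\{|q|,r^2\}$ in $Z$ are the ball $Q$ and spheres in $\R^s$, so (F3) applies. Thus Theorem \ref{main} is a special case of Theorem \ref{general}.

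\subsection{Proof of Theorem \ref{general}}
Fix an open ball $B$, centered at the origin, which contains $\phi_t(K\cup C)$ for all $t$. Fix a hyperplane $H=\{z_n=\lambda\}$ disjoint from $\overline B$. For a smooth function $f$ on $\C^{n-1}$ we write
$$
S_f(z)=(z',z_n+f(z')).
$$
This is a diffeomorphism with inverse $S_{-f}$, and an automorphism if $f$ is entire.

\subsubsection{Extension of the isotopy}
The velocity field $(t,\phi_t(z))\mapsto\partial_t\phi_t(z)$ is well defined, since each $\phi_t$ is injective on $\Omega\cup M$. It is smooth and holomorphic in space on the open set $\{(t,\phi_t(z)):z\in\Omega\}$. It is also smooth on the closed submanifold $\{(t,\phi_t(z)):z\in M\}$, where it vanishes for $z\notin C$. A partition of unity gives a smooth field $X$, compactly supported in $[0,1]\times B$, which equals the velocity on this submanifold and near $\{(t,\phi_t(z)):z\in K\}$. Its flow carries $M$ to $\phi_t(M)$, so by Lemma \ref{flat} we may also assume that $X_t$ is flat along $\phi_t(M)$.

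Let $\Phi_t$ be the flow of $X$. It equals $\phi_t$ on $M$ and near $K$, and it is the identity outside $B$. It suffices to show that $\Phi_1$ lies in the closure $\mathcal A$ of $\Aut\C^n$ in the Carleman topology on $K\cup M$.

\subsubsection{Moving the end of $M$ into $H$}
Put $N=\pi(M)$, and let $Y\subset\C^{n-1}$ be a closed ball containing $\pi(\overline B\cup C')$. By $P_1$, the set $N$ is closed, $N\setminus Y$ is a totally real manifold, and the part of $M$ above it is the graph of a smooth function $g$. By $P_2$ there are sets $Q_j$ as in Corollary \ref{carleman}. Put $\Gamma=Q_1\cup N$.

Choose a smooth function $\beta$ on $\C^{n-1}$ which vanishes near $Q_1$ and equals $\lambda-g$ on $N$ outside a compact set. By Lemma \ref{flat} we may take it flat along $N$. (For $M=\R^s$ we have $g=0$, and $\beta$ just passes from $0$ to $\lambda$.) Then:
\begin{itemize}
\item[(a)] $S_\beta$ is the identity on $B$, and hence commutes with every $\Phi_t$;
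\item[(b)] $S_\beta(M\setminus M')\subset H$, where $M'=M\cap B'$ for a large closed ball $B'\supset B$;
\item[(c)] $\beta$ is a limit of entire functions in the Carleman topology on $\Gamma$, by Corollary \ref{carleman}.
\end{itemize}
Note also that $\pi\circ\Phi_t$ maps $K\cup M$ properly into $\Gamma$ for every $t$.

\subsubsection{Approximation on the compact part}
We check that Proposition \ref{compact} applies to $X$, the manifold $S_\beta(M)$, and the set
$$
L=K\cup S_\beta(M')=S_\beta(K\cup M').
$$
By (a) we have $\Phi_t(S_\beta(M))=S_\beta(\phi_t(M))$. This manifold is totally real, because $dS_\beta$ is complex linear at points above $\Gamma$. The field $X_t$ is flat along it, because $X_t$ is supported in $B$, where the manifold coincides with $\phi_t(M)$.

Next, $\Phi_t(L)=S_\beta(Z)$, where $Z=\phi_t(K\cup M)\cap B'$ is polynomially convex. Let $p$ be a point of the hull of $S_\beta(Z)$. Then $\pi(p)\in\widehat{\pi(Z)}\subset\Gamma$, and for every polynomial $P$ and entire function $h$,
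$$
|P(S_{-h}(p))|\leq\max_Z|P\circ S_{\beta-h}| .
$$
Letting $h\to\beta$ uniformly on $\Gamma$, we get $|P(S_{-\beta}(p))|\leq\max_Z|P|$. Thus $S_{-\beta}(p)\in Z$, and $\Phi_t(L)$ is polynomially convex.

The proposition now gives $A_\nu\in\Aut_H\C^n$ with $\max_{z\in L}|A_\nu-\Phi_1|_{k,z}\to0$.

\subsubsection{Approximation in the sense of Carleman}
The set $\mathcal A$ is closed, and it is invariant under composition on the left with automorphisms. By (c) we have $S_\beta\in\mathcal A$, and so $A_\nu\circ S_\beta\in\mathcal A$.

The $k$-jets of $A_\nu\circ S_\beta$ converge to those of $\Phi_1\circ S_\beta$ uniformly on the compact set $K\cup M'$. On $M\setminus M'$ these jets are \emph{equal}, by (b), since $A_\nu$ and $\Phi_1$ both have the $k$-jet of the identity along $H$. Therefore $\Phi_1\circ S_\beta\in\mathcal A$.

By (a) it follows that, for every entire function $h$,
$$
S_{-h}\circ\Phi_1\circ S_\beta=\Phi_1+\big(0,(\beta-h)\circ\pi\circ\Phi_1\big)\in\mathcal A .
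$$
Letting $h\to\beta$ as in (c), we conclude that $\Phi_1\in\mathcal A$. \hfill$\square$

\subsection{Two remarks}

\begin{remark}\label{normal}
The proof approximates the full $k$-jet of $\Phi_1$ along $M$, and this jet may be prescribed. Suppose that $\phi_t$ is given as an isotopy of embeddings of a neighborhood of $K\cup M$, with holomorphic $k$-jets along $M$, and equal to the identity near $M\setminus C$. Take $X$ equal to its velocity near the trace of $K\cup M$. The terms $\omega^\alpha D^\alpha X$ in the proof of Lemma \ref{flat} then vanish to order $k+1$ on $\phi_t(M)$. So $\Phi_t$ and $\phi_t$ have the same $k$-jets along $M$.
\end{remark}

\begin{remark}
Theorem \ref{general} contains \cite[Theorem 6.3]{KW}. After a holomorphic change of coordinates, the nice projection property assumed there gives $P_1$, and it gives that $N=\pi(M)$ has bounded E-hulls. The latter implies $P_2$ by a known argument (cf.\ \cite{C}). Given a compact set $Y$, there is an open ball $B\supset Y$ such that $\widehat Z\setminus N\subset B$ for all compact $Z\subset Y\cup N$. By Rossi's local maximum principle, $\widehat Z\cap\overline B$ lies in the hull of $(Z\cap\overline B)\cup(\widehat Z\cap bB)$, and hence in the hull $Q$ of $Y\cup(N\cap\overline B)$. So the union of the sets $\widehat Z$ is $Q\cup N$, which is therefore polynomially convex.
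\end{remark}

\section{The hypothesis of total reality}\label{example}

The following example is not needed for the proof. It shows that Theorem \ref{main} fails for $s=6$, $n=8$, $k=1$ and $K=\emptyset$ if total reality is left out.

Write the points of $\R^6$ as $x=(\zeta,u,v)$ with $\zeta,u,v\in\C\cong\R^2$. Let $\chi$ and $\eta$ be cutoff functions of $|x|$ with values in $[0,1]$, such that $\chi=1$ for $|x|\leq1$, $\eta=1$ near $0$, and $\eta=0$ for $|x|\geq1/10$. Consider the maps
$$
x\mapsto\big(\mathrm{Re}\,p,\mathrm{Im}\,p,\mathrm{Re}\,u,\mathrm{Im}\,u,\mathrm{Re}\,v,\mathrm{Im}\,v,\ \sigma\chi|\zeta|^2,\ \sigma\chi\zeta\big)\in\R^7\times\C\subset\C^8,
$$
where
$$
p=(1-\tau\eta)\zeta+\tau\eta\,(\zeta^2+u\overline\zeta+v\zeta).
$$
First let $\sigma$ run from $0$ to $1$ with $\tau=0$, and then let $\tau$ run from $0$ to $1$ with $\sigma=1$. After reparametrization this is a smooth family $\phi_t$ satisfying 3).

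In the first stage the images are graphs over $\R^6$. In the second stage the maps are embeddings on $\{|x|\leq1\}$, and the first six coordinates are the identity on $\{|x|\geq1/10\}$ and send $\{|x|\leq1/10\}$ into the open unit ball. So every $\phi_t$ is an embedding. The seven real coordinates have finite fibers: in the second stage they determine $u$, $v$ and $|\zeta|$ on the unit ball, and $p$ is a non-constant trigonometric polynomial on each circle $|\zeta|=r>0$. Repeated use of (F3) gives 2).

Near $0$, the components of $\phi_1$ with indices $3,4,5,6,8$ have complex linearly independent differentials, whose common kernel in the complexified tangent space is spanned by $\partial/\partial\overline\zeta$. Applying this vector to the other three components gives
$$
\Big(\tfrac12\big(u+2\overline\zeta+\overline v\big),\ \tfrac1{2i}\big(u-2\overline\zeta-\overline v\big),\ \zeta\Big),
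$$
which is a real linear isomorphism $\R^6\to\C^3$. Let $\psi$ be $\mathcal C^1$-close to $\phi_1$ on a small ball about $0$. The same construction, applied to $\psi$, gives a continuous map uniformly close to this isomorphism, and such a map has a zero by degree theory. At that point the vectors $\partial\psi/\partial x_1,\dots,\partial\psi/\partial x_6$ are linearly dependent over $\C$. Hence $\psi$ is not the restriction of an automorphism of $\C^8$.

\end{document}
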